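\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{\vspace{-1.2cm} Ramsey properties of semilinear graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{semilinear of complexity $t$} if its vertices are points of a Euclidean space and adjacency is decided by the signs of $t$ linear functions. Tomon proved that if such a graph has $n$ vertices and no clique of size $s$, then its chromatic number is polynomial in $s$ and $\log n$. We give a short, self-contained proof, which yields the explicit bound $s^{3^t}(7\log n)^t$. It rests on one observation: for a linear function $f$, any $n$ points can be split into $O(\log n)$ parts, on each of which the relations $f(x,y)<0$, $f(x,y)=0$ and $f(x,y)>0$ are transitive.

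The same argument also gives Tomon's theorem on symmetric Ramsey numbers, originally proved by a separate method, with an improved exponent.
\end{abstract}

\section{Introduction}

How many vertices can a graph have if it contains no clique of size $s$ and no independent set of size $n$? For general graphs and fixed $s$, the answer grows like a power of $n$ whose exponent increases with $s$. For many geometric graphs, it is linear or nearly linear in $n$. An early example is the theorem of Asplund and Gr\"unbaum \cite{AG60} on intersection graphs of axis-parallel rectangles. Tomon \cite{T21} established a nearly linear bound for all semilinear graphs, a family introduced by Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT21} which includes intersection graphs of boxes, circle graphs and shift graphs. The purpose of this paper is to give a simpler proof of his theorem.

We recall the two definitions used in \cite{T21}. All graphs are finite, and linear functions may have a constant term. A graph $G$ with $V(G)\subset\mathbb{R}^d$ is \emph{semilinear of complexity $t$} if there are linear functions $f_1,\dots,f_t:\mathbb{R}^d\times\mathbb{R}^d\to\mathbb{R}$ and a set $S\subset\{-,0,+\}^t$ such that distinct vertices $x,y$ are adjacent exactly when
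$$(\sgn f_1(x,y),\dots,\sgn f_t(x,y))\in S.$$
(Choosing $S$ amounts to choosing a Boolean combination of the conditions $f_i<0$, $f_i\leq 0$ and $f_i=0$.) It is \emph{semilinear* of complexity $(t,u)$} if there are $u$ systems, each consisting of $t$ strict linear inequalities, such that distinct vertices $x,y$ are adjacent exactly when $(x,y)$ solves at least one of the systems. In both cases, the rule must give the same answer for $(x,y)$ and $(y,x)$, and the dimension $d$ is arbitrary.

\subsection{Asymmetric Ramsey properties}

Write $R_t(s,n)$ for the least $N$ such that each $N$-vertex semilinear graph of complexity $t$ has a clique of size $s$ or an independent set of size $n$. The main result of \cite{T21} has a Ramsey form and a stronger coloring form (Theorems 1.1 and 1.4 there), both stated with unspecified exponents depending on $t$. We prove them with the following exponents. Logarithms are to base 2.

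\begin{theorem}\label{thm:ramsey}
For all integers $t\geq 1$ and $s,n\geq 2$, we have
$$R_t(s,n)=O_t\big(s^{3^t+t}\,n(\log n)^t\big).$$
\end{theorem}

\begin{theorem}\label{thm:main}
If $G$ is a semilinear graph of complexity $t$ with $n\geq 2$ vertices and no clique of size $s$, then
$$\chi(G)\leq s^{3^t}(7\log n)^t.$$
\end{theorem}

The only earlier proof that we know of is the original one. It first perturbs the defining functions to obtain strict inequalities, and writes $G$ as a union of so-called quasi-comparability graphs. In each of these, the vertices are sorted into types, and the edges within a type are split again, into graphs that are intersections of a comparability graph with an intersection graph of boxes. These last graphs are colored by a double induction on the dimension and the number of boxes.

Our proof needs no perturbation, no boxes and no induction. For each defining function separately, we write down a partition of the vertices that makes every sign condition transitive (Lemma \ref{lemma:transitive}). Transitivity is preserved by intersections, so the interaction between different functions requires no analysis, and it only remains to color by heights of chains.

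Several ingredients come from earlier work. Separating the variables of $f$, recording the sign of $f(x,x)$, and finishing with Mirsky's theorem \cite{M71} and a product coloring all appear in \cite{T21}. The last step is the standard way to treat unions of comparability graphs, see Dumitrescu and T\'oth \cite{DT02}, and see \cite{ABSZ24} for a related result on Boolean combinations of permutation graphs. Sorting pairs of integers by the first binary digit in which they differ is the classical way to color shift graphs. It is also an explicit form of the halving argument that is applied to boxes in \cite{T21}, and that splits an interval graph into logarithmically many disjoint unions of cliques \cite{BFNW02}. Our contribution is the observation that this sorting, done at the outset, produces transitivity and makes the intermediate decompositions unnecessary.

\subsection{Symmetric Ramsey properties}

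Write $R_{t,u}(n)$ for the least $N$ such that each $N$-vertex semilinear* graph of complexity $(t,u)$ has a clique or an independent set of size $n$. Theorem 1.5 of \cite{T21} states that $R_{t,u}(n)=O_{t,u}(n^{\beta})$ for some $\beta$ depending on $u$ alone. It is proved there by a separate argument, using cographs and weight functions on the Boolean lattice, whose constants give $\beta=20^u$. Our coloring bound implies the following stronger estimate.

\begin{theorem}\label{thm:sym}
For all integers $t,u\geq 1$ and $n\geq 2$, we have
$$R_{t,u}(n)=O_{t,u}\big(n^{u+1}(\log n)^{tu}\big).$$
\end{theorem}

\medskip

After fixing some terminology in Section \ref{sect:prelim}, we prove Theorem \ref{thm:main} in Section \ref{sect:color}. Theorems \ref{thm:ramsey} and \ref{thm:sym} are deduced in Section \ref{sect:ramsey}, and we end with a few remarks.

\section{Preliminaries}\label{sect:prelim}

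As usual, $[k]=\{1,\dots,k\}$, and $\chi(G)$ and $\omega(G)$ are the chromatic number and the clique number of $G$.

A \emph{clause} in the functions $f_1,\dots,f_t$ is a condition on an ordered pair $(x,y)$ that prescribes the signs of some of the numbers $f_1(x,y),\dots,f_t(x,y)$. A graph is \emph{defined} by a list of clauses if distinct vertices $x,y$ are adjacent exactly when $(x,y)$ satisfies at least one of them. Thus, a semilinear graph of complexity $t$ is defined by at most $3^t$ clauses in $t$ linear functions, one clause for each element of $S$. A semilinear* graph of complexity $(t,u)$ is defined by $u$ clauses in $tu$ linear functions.

We use Mirsky's theorem \cite{M71} in the following form.

\begin{lemma}\label{lemma:height}
If every chain in a finite strict partial order $(U,\prec)$ has at most $k$ elements, then there is a map $h:U\to[k]$ with $h(x)<h(y)$ whenever $x\prec y$.
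\end{lemma}

\begin{proof}
Let $h(x)$ be the largest size of a chain whose top element is $x$.
\end{proof}

\section{Coloring semilinear graphs}\label{sect:color}

All of our results follow from the next bound.

\begin{theorem}\label{thm:clauses}
If $G$ has $n\geq 2$ vertices and is defined by $u$ clauses in $t$ linear functions, then
$$\chi(G)\leq \omega(G)^u(7\log n)^t.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:clauses}, where $u\leq 3^t$ and $\omega(G)<s$.
\end{proof}

The key to Theorem \ref{thm:clauses} is a lemma about a single function.

\begin{lemma}\label{lemma:transitive}
Let $f:\mathbb{R}^d\times\mathbb{R}^d\to\mathbb{R}$ be linear. Every set $V\subset\mathbb{R}^d$ of $n\geq 2$ points has a partition into at most $7\log n$ parts such that on every part, each of the three relations $f(x,y)<0$, $f(x,y)=0$ and $f(x,y)>0$ is transitive.
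\end{lemma}

\begin{proof}
Write $f(x,y)=a(x)-b(y)$. Together, $a$ and $b$ take at most $2n$ distinct values on $V$. Replace these values, in increasing order, by $0,1,2,\dots$, written in binary with exactly $L=\lceil\log n\rceil+1$ digits. We still have $\sgn f(x,y)=\sgn(a(x)-b(y))$ for all $x,y\in V$.

Let $p(x)$ be the longest common prefix of $a(x)$ and $b(x)$. Partition $V$ according to the length $\ell$ of $p(x)$ and the sign $\epsilon$ of $f(x,x)$. As $\epsilon=0$ exactly when $\ell=L$, there are at most $2L+1\leq 2\log n+5\leq 7\log n$ parts.

If $x$ and $y$ lie in the same part, then the binary expansions of $a(x)$ and $b(y)$ have the form
$$
\begin{array}{c|ccc}
 & \epsilon=- & \epsilon=0 & \epsilon=+\\ \hline
a(x) & p(x)\,0\cdots & p(x) & p(x)\,1\cdots\\
b(y) & p(y)\,1\cdots & p(y) & p(y)\,0\cdots
\end{array}
$$
where $p(x)$ and $p(y)$ have the same length. Comparing from the left, we get
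$$
\sgn f(x,y)=
\begin{cases}
- & \text{if } p(x)<p(y),\\
\epsilon & \text{if } p(x)=p(y),\\
+ & \text{if } p(x)>p(y),
\end{cases}
$$
with prefixes ordered lexicographically. Hence, on this part, each of the three relations is either empty or of the form $p(x)\mathrel{\diamond}p(y)$, where $\diamond$ is one of $<$, $\leq$, $=$, $\geq$, $>$. All of these are transitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clauses}]
Apply Lemma \ref{lemma:transitive} to $V(G)$ and each of the $t$ functions. The common refinement of the $t$ partitions has at most $(7\log n)^t$ parts. Giving different parts disjoint sets of colors, it suffices to properly color each part $U$ with $\omega(G)^u$ colors.

Fix any linear order $<$ on $U$. For $j\in[u]$ and $x,y\in U$, write $x\prec_j y$ if $x<y$ and $(x,y)$ satisfies the $j$-th clause. This relation is the intersection of $<$ with some transitive relations, so it is a strict partial order. Its chains are cliques of $G$, so Lemma \ref{lemma:height} gives a map $h_j:U\to[\omega(G)]$ with $h_j(x)<h_j(y)$ whenever $x\prec_j y$.

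Color $x\in U$ by $(h_1(x),\dots,h_u(x))$. If $x<y$ are adjacent, then $x\prec_j y$ for some $j$, so their colors differ in the $j$-th coordinate.
\end{proof}

\section{Ramsey numbers of semilinear graphs}\label{sect:ramsey}

It remains to convert the coloring bound into bounds on Ramsey numbers.

\begin{proof}[Proof of Theorems \ref{thm:ramsey} and \ref{thm:sym}]
Suppose that $G$ has $N\geq 2$ vertices, is defined by at most $u$ clauses in $m$ linear functions, and has no clique of size $s$ and no independent set of size $n$. By Theorem \ref{thm:clauses},
$$N\leq n\chi(G)\leq s^u n(7\log N)^m.$$
Since $(7\log N)^m=O_m(\sqrt{N})$, this gives $N=O_m(s^{2u}n^2)$, and so $\log N=O_{m,u}(\log(sn))$. Substituting back, we obtain
$$N=O_{m,u}\big(s^u n(\log (sn))^m\big).$$
For Theorem \ref{thm:ramsey}, take $m=t$ and $u=3^t$, and use that $\log(sn)\leq s\log n$ for $s,n\geq 2$. For Theorem \ref{thm:sym}, take $m=tu$ and $s=n$.
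\end{proof}

\section{Concluding remarks}

We close with some comments on the bounds and the hypotheses.

\begin{itemize}
\item For semilinear* graphs of complexity $(t,u)$ with no clique of size $s$, the argument of \cite{T21} gives $\chi(G)=O_{t,u}(s^{u2^t}(\log n)^{tu2^t})$. Theorem \ref{thm:clauses} removes the factor $2^t$ from both exponents.

\item The exponent $t$ of the logarithm in Theorem \ref{thm:main} is optimal up to a constant factor, already for $s=3$. Indeed, for every $h\geq 1$ and infinitely many $n$, Tomon \cite{T26} recently constructed a triangle-free intersection graph of $n$ boxes in $\mathbb{R}^{6h-3}$ with chromatic number at least $(\log n)^{h-o(1)}$. Such a graph is semilinear of complexity $12h-6$. We do not know whether the exponent $3^t$ of $s$ can also be made linear in $t$.

\item Linearity was used only to write $f(x,y)=a(x)-b(y)$, and the adjacency rule was applied only to pairs with $x<y$. Thus, the proof also covers the definition of Jin and Tomon \cite{JT22}, in which the vertices come with a linear order and the rule need not be symmetric.
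\end{itemize}

\begin{thebibliography}{9}

\bibitem{ABSZ24}
S. Adenwalla, S. Braunfeld, J. Sylvester, and V. Zamaraev,
\emph{Boolean combinations of graphs},
arXiv:2412.19551.

\bibitem{AG60}
E. Asplund and B. Gr\"unbaum,
\emph{On a coloring problem},
Math. Scand. 8 (1960), 181--188.

\bibitem{BCSTT21}
A. Basit, A. Chernikov, S. Starchenko, T. Tao, and C.-M. Tran,
\emph{Zarankiewicz's problem for semilinear hypergraphs},
Forum Math. Sigma 9 (2021), e59.

\bibitem{BFNW02}
H. Broersma, F. V. Fomin, J. Ne\v{s}et\v{r}il, and G. J. Woeginger,
\emph{More about subcolorings},
Computing 69 (2002), 187--203.

\bibitem{DT02}
A. Dumitrescu and G. T\'oth,
\emph{Ramsey-type results for unions of comparability graphs},
Graphs Combin. 18 (2002), 245--251.

\bibitem{JT22}
Z. Jin and I. Tomon,
\emph{Ramsey numbers of semi-algebraic and semi-linear hypergraphs},
arXiv:2208.01010.

\bibitem{M71}
L. Mirsky,
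\emph{A dual of Dilworth's decomposition theorem},
Amer. Math. Monthly 78 (1971), 876--877.

\bibitem{T21}
I. Tomon,
\emph{Ramsey properties of semilinear graphs},
arXiv:2102.12464.

\bibitem{T26}
I. Tomon,
\emph{Geometric triangle-free graphs of large chromatic number},
arXiv:2610.03517.

\end{thebibliography}

\end{document}
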